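# On the Secrecy Capacity of Wiretap Channels with State Known at the Sender

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a wiretap channel with state, a sender who knows the state sequence in advance must deliver a message to one receiver and hide it from another. The best known achievable rate is the two-layer Gel'fand–Pinsker rate of Goldfeld, Cuff and Permuter. We show that it is not the secrecy capacity, and that it does not approximate the capacity to within any additive constant or any factor. The same holds for its $k$-letter extension, for every fixed $k$. The proof uses a family of fading channels and a code that combines splitting, binning and retransmission of the known interference. A matching converse determines the secrecy capacity of this family to first order in the logarithm of the state alphabet size. The gap also appears in the pre-log of a Gaussian fading channel.

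## I. Introduction

The wiretap channel with state (WC-S) joins the wiretap channel [1], [2] to the Gel'fand–Pinsker channel [3]. It describes a sender who must communicate secretly in the presence of interference that it knows, as a cognitive radio does. The state is both an obstacle to reliable transmission and a source of secret keys.

Chen and Han Vinck [4] combined Gel'fand–Pinsker coding with wiretap coding. Chia and El Gamal [5] obtained higher rates by extracting a key from the state and using it as a one-time pad. Prabhakaran, Eswaran and Ramchandran [6] used a two-layer code whose inner layer is independent of the state. Goldfeld, Cuff and Permuter [7] correlated both layers with the state, which improves on the earlier rates and is optimal for some classes of channels. Their scheme was extended to secret keys in [8]. To our knowledge, it has remained open whether the rate of [7] is the secrecy capacity in general. The analogous questions for the Han–Kobayashi and Marton regions were answered negatively in [9] and [10], by numerical two-letter examples with small gaps.

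In this paper we answer the question for the WC-S. Our scheme resembles that of Jiang and Xin [11] for the interference channel with degraded message sets. Their informed sender splits its transmission into a part that both receivers decode and a part that only its own receiver decodes, and it bins against the known interference. It also spends part of its input on retransmitting that interference. Our code has analogues of these three devices, with the retransmission delayed by one slot. The delay links the states into a chain, so that a receiver who learns one state learns all the later ones. Forwarding past states has been used for other purposes, for example in [12].

We obtain three results.

1. For every $k$ and every $\epsilon>0$, there is a finite WC-S whose secrecy capacity exceeds $1/\epsilon$ while the $k$-letter extension of [7] gives less than $\epsilon$.
2. For the family containing these channels, our code is optimal to first order for all parameter values.
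3. For every $k$, there is a Gaussian fading WC-S on which the $k$-letter extension loses pre-log.

Section II defines the model, and Section III gives the coding scheme. Section IV compares it with the existing rates. Section V proves the converse, with a combinatorial lemma deferred to the Appendix. Section VI treats the Gaussian case.

*Notations:* Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. For $D\subseteq[n]$ we write $S_D=(S_i)_{i\in D}$. The field with $q=2^\ell$ elements is $\mathbb F$.

## II. The Channel Model

A discrete memoryless WC-S consists of an i.i.d. state $S$ and a transition law from the input and the state to $(Y,Z)$. The receiver observes $Y$ and the eavesdropper observes $Z$.

**Definition 1.** A code of length $n$ consists of a possibly random encoder, which maps a uniform message $M$ and $S^n$ to an input sequence, and a decoder acting on $Y^n$. A rate is achievable if there are codes of that rate whose error probability and leakage $I(M;Z^n)$ tend to zero. The secrecy capacity $C_s$ is the supremum of the achievable rates.

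For auxiliary variables $(U,V)$ jointly distributed with the states and inputs of $k$ channel uses, put
$$\Delta_1=I(V;Y^k|U)-I(V;Z^k|U),\qquad \Delta_2=I(U,V;Y^k)-I(U,V;S^k).$$

**Definition 2.** The $k$-letter rate is
$$R_k=\frac1k\sup\,\min\{\Delta_1,\Delta_2\},$$
where the supremum is over all such joint laws with $I(U;Y^k)\ge I(U;S^k)$.

Theorem 1 of [7] states that $R_1$ is achievable. Applying it to $k$ uses of the channel gives $R_k\le C_s$.

**Definition 3.** Let $0<\lambda<1$, and let $\ell$ and $c$ be positive integers. The *blocked-path channel* has input $(X,F)\in\mathbb F\times\{0,1\}^c$, a state $S$ uniform on $\mathbb F$, and outputs
$$Y=(F,\;A,\;S+AX),\qquad Z=(F,\;B,\;S+BX).$$
The gain $B$ is uniform on $\mathbb F\setminus\{0\}$. Independently of $B$, the slot is *blocked* with probability $\lambda$. We have $A=0$ in a blocked slot and $A=B$ otherwise. The gains are i.i.d. over time, independent of the states, and unknown to the sender.

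Thus $F$ is a public link of $c$ bits, and the receiver differs from the eavesdropper only in that its signal path is sometimes blocked. Throughout, we write
$$p=1-\lambda,\qquad \alpha_m=p^m(1+m\lambda),\qquad \beta_m=\lambda p^m .$$
Note that $0<\alpha_m\le1$ for every integer $m\ge0$.

## III. An Achievable Secrecy Rate for the Blocked-Path Channel

Let $m=\lfloor \ell/c\rfloor$, and define
$$R^*=(1-\alpha_m)\,c+\beta_m\,\ell .$$
When $\ell=mc$, this reduces to $R^*=(1-p^m)c$.

**Theorem 1.** *The rate $R^*$ is achievable. It can be approached with $I(M;Z^n)=0$ for every message distribution, with vanishing maximal error probability, and with an encoder that uses only past states.*

*Proof.* If $c\ge\ell$, then $R^*=\lambda\ell$. We may therefore assume $c\le\ell$, leaving any extra public bits unused.

### A. Random Codebook Generation

Put $t_i=\lceil i\ell/c\rceil$. For $i\in[N]$, *chain* $i$ consists of the slots $t_{i-1}+1,\dots,t_i$. Its length $m_i$ is $m$ or $m+1$. As $N\to\infty$, the fraction of chains of length $m+1$ tends to $\theta=\ell/c-m$. The blocklength is $n=t_{N+1}+1$.

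Partition $\mathbb F^2$ into the bins $\{(u,v):u-v=\mu\}$, $\mu\in\mathbb F$. Draw a uniform matrix $\Gamma\in\mathbb F^{N\times r}$ and reveal it to all parties.

### B. Encoding and Transmission

A message $M\in\mathbb F^r$ is mapped to $(\mu_1,\dots,\mu_N)=\Gamma M$. In the first slot of each chain, $X$ is a fresh uniform symbol. In every other slot $t$ of the chain,
$$X_t=S_{t-1}.$$
After the last chain, $X_t=0$.

From bin $\mu_i$ the sender selects the pair $(u_i,v_i)$ with $v_i=S_{t_i}$. It sends $u_i$ in positions $i\ell+c+1,\dots,(i+1)\ell+c$ of the public bit stream. These positions are transmitted after slot $t_i$, so only past states are needed. Unused public bits are zero.

### C. Decoding

In a blocked slot the receiver sees the state itself. In each later slot of the same chain it recovers $S_t$ by subtracting $A_tS_{t-1}$. Hence it learns $v_i$, and then $\mu_i=u_i-v_i$, whenever chain $i$ contains a blocked slot. It solves the resulting linear equations for $M$.

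### D. Evaluation of Leakage and Probability of Error

Number the slots of chain $i$ from $1$ to $m_i$, and call its fresh symbol $S_0$. The eavesdropper sees the gains and the symbols $L_j=S_j+B_jS_{j-1}$. Since $S_{j-1}=(L_j-S_j)/B_j$, the map
$$(S_0,\dots,S_{m_i})\mapsto(L_1,\dots,L_{m_i},S_{m_i})$$
is a bijection for every value of the gains. Different chains are independent. Hence the $v_i$ are i.i.d. uniform and independent of the message and of all the eavesdropper's gains and fading outputs. The $u_i$ are then one-time-pad encryptions, and $I(M;Z^n)=0$ for every $\Gamma$.

The number $\nu$ of chains containing a blocked slot is a sum of independent indicators, with mean $\sum_i(1-p^{m_i})$. Take $r=\lfloor \mathbb E\nu-2\delta N\rfloor$ for a small $\delta>0$. With probability tending to one, $\nu\ge r+\delta N$. The corresponding rows of $\Gamma$ then fail to have rank $r$ with probability at most $q^{-\delta N}$. The failure event does not depend on $M$, so some fixed $\Gamma$ has vanishing maximal error probability.

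As $N\to\infty$ and $\delta\to0$, the rate $r\ell/n$ tends to $c(1-p^m+\theta\lambda p^m)=R^*$. ∎

**Remark 1.** Each device of [11] has an analogue here. The part $u_i$ is decoded by both receivers, while $v_i$ is decoded only by the intended one. The message is a bin index, and the member of the bin is chosen to match the state. Retransmitting the interference lets the receiver obtain $v_i$ with probability $1-p^{m_i}$ rather than $\lambda$, and reveals nothing about $v_i$ to the eavesdropper.

## IV. Relating with Existing Rates

### A. Two Lemmas

For $\Lambda\subseteq[n]$, let $O(\Lambda)$ be the vector whose $i$th entry is $S_i$ if $i\in\Lambda$ and $S_i+B_iX_i$ otherwise. If $\Lambda$ is the set of blocked slots, the receiver sees $O(\Lambda)$ and the eavesdropper sees $O(\emptyset)$. Put
$$h_T(\Lambda)=H\big(O(\Lambda)\,\big|\,T,B^n\big).$$
The first lemma is a collision estimate of the kind used in [13] and [14].

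**Lemma 1.** *Let $(T,S^n,X^n)$ have any joint law and be independent of $B^n$. For every $\Lambda\subseteq[n]$ the following hold.*

*(a) There is a set $D=D_\Lambda\supseteq\Lambda$, a function of $(T,S^n,X^n)$, such that*
$$h_T(\Lambda)\ge H(S_D,X_{D\setminus\Lambda}|T,D)+\ell\,\mathbb E(n-|D|)-2n .$$

*(b) $h_T(\Lambda)\ge H(S^n|T)-3n$.*

*(c) $h_T(\Lambda)\le h_T(\emptyset)+3|\Lambda|$.*

*Proof.* (a) We argue for each value of $T$ and then average. Let $(S'^n,X'^n)$ be an independent copy of $(S^n,X^n)$. Let $\chi(s,x)$ be the probability, over the copy and $B^n$, that the copy and $(s,x)$ produce the same vector $O(\Lambda)$. Jensen's inequality over $B^n$ gives
$$H(O(\Lambda)|B^n)\ge\mathbb E[-\log\chi(S^n,X^n)].$$

A collision requires $s'_\Lambda=s_\Lambda$. At each $i\notin\Lambda$ with $(s'_i,x'_i)\ne(s_i,x_i)$, at most one value of $B_i$ gives a collision, and this has probability at most $2/q$. Let $\pi_D$ be the law of $(S_D,X_{D\setminus\Lambda})$, and let $D$ range over the possible complements of the set of such $i$. Then
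$$\chi(s,x)\le\sum_{D\supseteq\Lambda}\pi_D(s_D,x_{D\setminus\Lambda})\,(2/q)^{n-|D|}\le3^n\max_{D\supseteq\Lambda}\pi_D(s_D,x_{D\setminus\Lambda})\,q^{-(n-|D|)} .$$
Let $D_\Lambda$ be a maximizer. Given $D_\Lambda=d$, the expectation of $-\log\pi_d$ is a cross-entropy, so it is at least $H(S_d,X_{d\setminus\Lambda}|D_\Lambda=d)$. Since $\log3<2$, part (a) follows.

(b) The first two terms on the right side of (a) sum to at least $H(S^n|T,D)\ge H(S^n|T)-n$.

(c) Let $i\notin\Lambda$. Let $T'$ consist of $T$ together with the gains and the entries of $O(\Lambda)$ outside slot $i$. By (b) with $n=1$,
$$h_T(\Lambda\cup\{i\})-h_T(\Lambda)=H(S_i|T')-H(S_i+B_iX_i|T',B_i)\le3 .$$
Now add the elements of the set one at a time. ∎

Consider $n$ uses of the channel with any auxiliaries $(U,V)$. Let $\Lambda$ be the random set of blocked slots, put $T=(U,V,F^n)$, and define
$$G_0=h_T(\emptyset)-H(S^n|T),\qquad G=\mathbb E_\Lambda h_T(\Lambda)-H(S^n|T).$$

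**Lemma 2.** *For every $\alpha\in[0,1]$,*
$$\alpha\Delta_1+(1-\alpha)\Delta_2\le 3\lambda n+(1-\alpha)nc+\alpha G_0-G. \tag{1}$$

*Proof.* Giving the receiver the unused gains $B_\Lambda$ changes no mutual information. The public link contributes equally to both terms of $\Delta_1$. With $T_0=(U,F^n)$, Lemma 1(c) therefore gives
$$\Delta_1=\mathbb E_\Lambda\big[h_{T_0}(\Lambda)-h_{T_0}(\emptyset)\big]+G_0-G\le3\lambda n+G_0-G .$$
Moreover,
$$I(U,V;Y^n)\le I(U,V;F^n)+n\ell-\mathbb E_\Lambda h_T(\Lambda),$$
$$I(U,V;S^n)\ge n\ell-H(S^n|T)-H(F^n|U,V).$$
Hence $\Delta_2\le H(F^n)-G\le nc-G$. Combining the two bounds gives (1). ∎

### B. The Rate of [7] and Its Extensions

**Theorem 2.** *On the blocked-path channel, every choice of auxiliaries for $k$ channel uses satisfies*
$$p^k\Delta_1+(1-p^k)\Delta_2\le k\big[3\lambda+(1-p^k)(c+3)\big]. \tag{2}$$
*In particular, $R_k\le3\lambda+(1-p^k)(c+3)$.*

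*Proof.* The set $\Lambda$ is empty with probability $p^k$. Applying Lemma 1(b) to every other value of $\Lambda$ gives $G\ge p^kG_0-3k(1-p^k)$. Substitute this in (1), with $n=k$ and $\alpha=p^k$. ∎

**Corollary 1.** *For every $k$ and every $\epsilon>0$, there is a discrete memoryless WC-S with*
$$\max_{j\le k}R_j<\epsilon\qquad\text{and}\qquad C_s>1/\epsilon .$$

*Proof.* Choose $c>2/\epsilon$. Then choose $\lambda$ with $3\lambda+k\lambda(c+3)<\epsilon$, and finally $m$ with $p^m\le1/2$. Put $\ell=mc$ and apply Theorems 1 and 2. ∎

**Remark 2.** The code of Theorem 1 meets the semantic-security and maximal-error requirements of [7]. Corollary 1 therefore holds under the definitions of that paper.

**Remark 3.** The secret-key rate of [8] is at most $\Delta_1$ for some single-letter auxiliaries with $\Delta_2\ge0$. By (2), it is at most $\lambda(c+6)/p$. The secret-key capacity is at least $C_s$, so that bound also fails by an unbounded factor.

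### C. Numerical Examples

The table evaluates Theorems 1 and 2 in bits per channel use.

| $\lambda$ | $c$ | $\ell$ | $R_1$ is at most | $C_s$ is at least |
|---|---|---|---|---|
| 0.5 | 16 | 32 | 11 | 12 |
| 0.1 | 100 | 2000 | 10.6 | 87.8 |
| 0.01 | 100 | 50000 | 1.06 | 99.3 |

## V. The Secrecy Capacity of the Blocked-Path Channel

We now show that the chains of Section III are optimal to first order, even among codes that use the whole state sequence.

**Theorem 3.** *For every integer $K\ge1$,*
$$R^*\le C_s\le R^*+5+2^{K+1}+\frac{\ell}{2\sqrt K}.$$
*Taking $K=\lfloor\frac12\log\ell\rfloor$ gives $C_s=R^*+o(\ell)$ as $\ell\to\infty$, uniformly in $c$ and $\lambda$.*

As a function of $c/\ell$, the limit of $C_s/\ell$ is thus the polygon through the points $\big(1/m,\,(1-p^m)/m\big)$, $m\ge1$. It equals $\lambda$ for $c\ge\ell$.

The proof needs the following lemma, which is proved in the Appendix. Unions and intersections of pairs of sets are taken coordinatewise.

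**Lemma 3.** *Let $f(D,E)$ be a nonnegative submodular function of pairs of subsets of $[n]$, with $f(D,E\cup\{i\})\le f(D,E)+\ell$ for all $D,E,i$. Put*
$$\varphi(\Lambda)=\min\{f(D,E):D\setminus E\subseteq\Lambda\}.$$
*Partition $[n]$ into groups. Let $\Lambda$ be a union of groups, each included independently with probability $\lambda$. Then, for every integer $m\ge0$,*
$$\mathbb E\varphi(\Lambda)\ge\alpha_m\varphi(\emptyset)-\beta_mn\ell .$$

*Proof of Theorem 3.* The lower bound is Theorem 1. For the upper bound, take a sequence of reliable and secret codes of rate $R$. Let $U$ be constant and $V=M$. Fano's inequality, secrecy and $I(M;S^n)=0$ give $\min\{\Delta_1,\Delta_2\}\ge nR-o(n)$. By (1) with $\alpha=\alpha_m$, it suffices to prove
$$G\ge\alpha_mG_0-\beta_mn\ell-n\Big(2+2^{K+1}+\frac{\ell}{2\sqrt K}\Big). \tag{3}$$

*Step 1: a submodular function.* Fix a partition of $[n]$ into $K$ groups, some possibly empty. Let $T^+$ consist of $T$ and the sets $D_\Lambda$ of Lemma 1(a), for all unions $\Lambda$ of groups. Then $H(T^+|T)\le n2^K$, and $B^n$ is independent of $(T^+,S^n,X^n)$. For each value $t$ of $T^+$, define
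$$f_t(D,E)=H(S_D,X_E|T^+=t)+\ell(n-|D|)-H(S^n|T^+=t).$$
Entropy is submodular and each symbol has entropy at most $\ell$, so $f_t$ satisfies the hypotheses of Lemma 3. Let $\varphi_t$ be the associated minimum, and let $\bar\varphi$ be its average over $t$.

*Step 2: comparison with the outputs.* Let $\Lambda$ be a union of groups. The pair $(D_\Lambda,D_\Lambda\setminus\Lambda)$ is determined by $T^+$ and is admissible in the minimum defining $\varphi_t(\Lambda)$. Conditioning further on $T^+$ in Lemma 1(a) gives
$$h_T(\Lambda)\ge\bar\varphi(\Lambda)+H(S^n|T^+)-2n\ge\bar\varphi(\Lambda)+H(S^n|T)-n(2+2^K). \tag{4}$$

If $D\subseteq E$, then $(S_D,X_E,B^n)$ determines the entries of $O(\emptyset)$ in $D$. The other entries have entropy at most $\ell(n-|D|)$. Choosing the best pair for each $t$ gives
$$h_T(\emptyset)\le h_{T^+}(\emptyset)+n2^K\le\bar\varphi(\emptyset)+H(S^n|T)+n2^K. \tag{5}$$

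Let $\Lambda'$ include each group independently with probability $\lambda$. Lemma 3, applied for each $t$, together with (4) and (5) yields
$$\mathbb E h_T(\Lambda')-H(S^n|T)\ge\alpha_mG_0-\beta_mn\ell-n(2+2^{K+1}). \tag{6}$$

*Step 3: independent blocking.* Average (6) over the partition obtained by placing each slot independently in a uniformly chosen group. Let $u$ be the fraction of groups included. Given the included groups, $\Lambda'$ contains each slot independently with probability $u$. It can therefore be coupled with the true blocked set $\Lambda$ so that
$$\mathbb E|\Lambda\triangle\Lambda'|=n\,\mathbb E|u-\lambda|\le\frac{n}{2\sqrt K}.$$
Changing one entry of the output vector changes its entropy by at most $\ell$. Hence $|h_T(\Lambda)-h_T(\Lambda')|\le\ell|\Lambda\triangle\Lambda'|$, and (3) follows. ∎

## VI. The Gaussian WC-S

### A. The Channel Model

Let $S\sim\mathcal N(0,P)$ with $P\ge1$, and let the real input satisfy $|X|\le\sqrt P$. The outputs are
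$$Y=(F,\;A,\;S+AX+N),\qquad Z=(F,\;B,\;S+BX+N'),$$
where $B$, $N$ and $N'$ are independent standard Gaussian variables. The public link $F$ and the relation between $A$ and $B$ are as in Definition 3. The rate $R_k$ is defined by the same formula as before.

### B. Secrecy Rates for the Gaussian WC-S

**Theorem 4.** *Fix $\lambda$ and integers $m>k\ge1$. Let $Q=\lfloor\sqrt P\rfloor$ and $c=\lceil(\log Q)/m\rceil$. As $P\to\infty$,*
$$C_s\ge(1-p^m)\,c-O(1),\qquad R_k\le(1-p^k)\,c+O(\log\log P).$$

*Proof. Upper bound.* Let $\psi$ be the pointwise supremum of the centered Gaussian densities with variance in $[1,1+4P]$. Integrating separately over $|t|\le1$, over $1\le|t|\le\sqrt{1+4P}$, and over the tails gives
$$\kappa:=\log\int\psi=\log\Big(1+\frac{\ln(1+4P)}{\sqrt{2\pi e}}\Big).$$

Take any conditional law of $(S,X)$, and let $(S',X')$ be an independent copy. Let $g$ be the density of $S+N$. Jensen's inequality over $B$ gives
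$$h(S+BX+N|B)\ge\mathbb E\big[-\log\mathbb E_{S'}\psi(S+N-S')\big].$$
Indeed, averaging the noise density at $S+N-S'+B(X-X')$ over $B$ produces a Gaussian density of variance $1+(X-X')^2$, evaluated at $S+N-S'$. A second use of Jensen's inequality gives
$$h(S+N)-h(S+BX+N|B)\le\log\mathbb E\,\frac{\mathbb E_{S'}\psi(S+N-S')}{g(S+N)}=\kappa. \tag{7}$$

Now add the noise to $O(\Lambda)$, use differential entropies in $h_T$, and replace $H(S^k|T)$ by $h_T([k])$ in $G_0$ and $G$. Applying (7) one slot at a time gives Lemma 1(b) and (c) with $\kappa$ in place of $3$. In the proof of Lemma 2, use
$$I(U,V;S^k)\ge I(U,V;S^k+N^k)$$
and
$$h(O(\Lambda))\le\tfrac k2\log\big(2\pi e(1+2P)\big)\le h(S^k+N^k)+\tfrac k2 .$$
This replaces $c$ by $c+\frac12$. The proof of Theorem 2 then gives $R_k\le\lambda\kappa+(1-p^k)(c+\frac12+\kappa)$.

*Lower bound.* Use chains of length $m$. Within a chain, let $K_0$ be a fresh uniform element of $\{0,\dots,Q-1\}$, and put
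$$K_j=\lfloor S_j\rfloor\bmod Q,\qquad X_j=K_{j-1}.$$
During the next chain, send $(\mu+K_m)\bmod Q$ on the public link. This creates a memoryless wiretap channel with finite input $\mu$. On such a channel, the difference of the two mutual informations is achievable with vanishing leakage [15], [16]. Let $\tilde Y$ and $\tilde Z$ be the gains and fading outputs of one chain at the two terminals. A uniform $\mu$ gives
$$mC_s\ge H(K_m|\tilde Z)-H(K_m|\tilde Y).$$

We use the bound $H(J)\le\log(1+\mathbb E|J|)+O(1)$ for integer-valued $J$. Given slot $j$ of $\tilde Y$, the variable $K_j$ has entropy $O(1)$ if the slot is blocked or if $K_{j-1}$ is also given. Hence
$$H(K_m|\tilde Y)\le p^m\log Q+O(1).$$

Given $K_0$, the gains and the noises, the eavesdropper's $j$th output is $S_j$ plus a function of earlier states. Its outputs therefore have conditional differential entropy $h(S^m)$. Each output has variance at most $1+2P$, so
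$$I(K_0;\tilde Z)\le\frac m2\log\frac{1+2P}{P}=O(1).$$

Next, $H(\lfloor S_j\rfloor\,|K_j)\le H(\lfloor S_j/Q\rfloor)=O(1)$. Given $\lfloor S_j\rfloor$ and $\tilde Z$, the integer $K_{j-1}$ lies within $(1+|N_j'|)/|B_j|$ of a known number. Since $\mathbb E\log(1+1/|B|)<\infty$, we obtain $H(K_{j-1}|K_j,\tilde Z)=O(1)$. Therefore
$$H(K_m|\tilde Z)\ge H(K_0|\tilde Z)-H(K_0|K_m,\tilde Z)\ge\log Q-O(1),$$
and the lower bound follows. ∎

## VII. Conclusions

Two-layer Gel'fand–Pinsker coding does not achieve the secrecy capacity of the WC-S, and no fixed number of letters brings it within a constant gap or factor for all channels. The loss comes from ignoring long chains of retransmitted states, which are optimal to first order on the blocked-path channel. We do not obtain a capacity formula for the general WC-S. Our examples also leave open whether the rate of [7] is optimal when the eavesdropper's output is a degraded version of the receiver's.

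## Appendix: Proof of Lemma 3

The proof uses uncrossing and discrete midpoint convexity, two standard tools for submodular functions [17].

For a list of pairs $(D_1,E_1),\dots,(D_\rho,E_\rho)$, define the *excess* of $i\in[n]$ as
$$|\{j:i\in D_j\}|-|\{j:i\in E_j\}| .$$
For $w\in\{0,1,2,\dots,\infty\}^n$, let $\Psi_\rho(w)$ be the minimum of $\sum_jf(D_j,E_j)$ over lists of length $\rho$ in which every $i$ has excess at most $w_i$. Then $\Psi_0=0$ and $0\le\Psi_\rho(w)\le\rho\varphi(\emptyset)$. Define
$$\Phi(w)=\sum_{\rho\ge1}\lambda^2p^{\rho-1}\Psi_\rho(w).$$

*Uncrossing.* Replace two incomparable pairs in a list by their union and intersection. This preserves all excesses and does not increase the sum. It strictly increases $\sum_j(|D_j|+|E_j|)^2$, so repeating it ends in a nested list, which we order decreasingly.

*An exchange inequality.* Fix one group, and fix $w$ outside it. Write $\Psi_\rho(s)$ and $\Phi(s)$ when $w$ equals $s$ on the group. For $s,\rho\ge1$ we claim that
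$$\Psi_\rho(s+1)+\Psi_{\rho-1}(s-1)\ge\Psi_\rho(s)+\Psi_{\rho-1}(s). \tag{8}$$

Concatenate optimal lists for the left side and uncross them. In the resulting list of length $2\rho-1$, each $i$ belongs to the first $d_i$ of the sets $D_j$ and the first $e_i$ of the sets $E_j$. Here $d_i-e_i\le2w_i$, where $w$ equals $s$ on the group. The pairs in odd positions form a list of length $\rho$ with excess $\lceil d_i/2\rceil-\lceil e_i/2\rceil\le w_i$. The pairs in even positions form a list of length $\rho-1$ with excess $\lfloor d_i/2\rfloor-\lfloor e_i/2\rfloor\le w_i$. This proves (8).

Multiply (8) by $\lambda^2p^{\rho-1}$ and sum over $\rho$ to get
$$\Phi(s)-\Phi(s+1)\le p\,[\Phi(s-1)-\Phi(s)] .$$
Since $\Psi_\rho(s)=\Psi_\rho(\infty)$ for $s\ge\rho$, dominated convergence gives $\Phi(s)\to\Phi(\infty)$. Summing the geometric series yields $\Phi(0)-\Phi(\infty)\le[\Phi(0)-\Phi(1)]/\lambda$, that is,
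$$\Phi(1)\le p\,\Phi(0)+\lambda\,\Phi(\infty). \tag{9}$$

*Random blocking.* Let $w^\Lambda$ equal $\infty$ on $\Lambda$ and $0$ elsewhere, and let $\mathbf 1$ be the all-ones vector. Applying (9) to one group after another gives $\Phi(\mathbf 1)\le\mathbb E\Phi(w^\Lambda)$. Repeating an optimal pair $\rho$ times shows that $\Psi_\rho(w^\Lambda)\le\rho\varphi(\Lambda)$. Since $\sum_\rho\lambda^2p^{\rho-1}\rho=1$, we obtain
$$\Phi(\mathbf 1)\le\mathbb E\varphi(\Lambda).$$

*A lower bound on $\Phi(\mathbf 1)$.* In a nested optimal list for $\Psi_\rho(\mathbf 1)$, each $i$ lies in $D_j\setminus E_j$ for at most one $j$. Also,
$$f(D_j,E_j)\ge f(D_j,D_j\cup E_j)-\ell|D_j\setminus E_j|\ge\varphi(\emptyset)-\ell|D_j\setminus E_j| .$$
Hence $\Psi_\rho(\mathbf 1)\ge\rho\varphi(\emptyset)-n\ell$. Discarding the nonnegative terms with $\rho\le m$ gives
$$\Phi(\mathbf 1)\ge\sum_{\rho>m}\lambda^2p^{\rho-1}\big(\rho\varphi(\emptyset)-n\ell\big)=\alpha_m\varphi(\emptyset)-\beta_mn\ell .$$
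∎
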